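\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[a4paper,inner=25mm,outer=25mm,top=30mm,bottom=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\Omega}
\newcommand{\oms}{\Omega^{\sharp}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inn}{\operatorname{int}}

\begin{document}
\title{Inversion of Injective Noncommutative Functions on Operator Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
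\maketitle

\begin{abstract}
Let $f$ be a noncommutative function on a domain $\om\subset B(\ch)^d$ whose derivative is injective at every point. We prove, with no further hypothesis, that the derivative is left invertible at every point. If $f$ takes values in $B(\ch)^d$, and $\om$ is connected and contains a tuple whose $C^*$-algebra has a faithful trace, then $f$ has open range and a noncommutative inverse. The condition on traces can be dropped when $d=1$, but not when $d\geq 2$. On an arbitrary polynomial polyhedron, $f$ has a noncommutative left inverse on each set of an exhaustion. These results remove the boundedness below and strong continuity assumptions from Mancuso's inverse and implicit function theorems. We also obtain a local inverse function theorem and an Oka--Weil theorem.
\end{abstract}

\section*{INTRODUCTION}

A noncommutative function is a map on tuples of matrices or operators which, like a polynomial in noncommuting variables, respects direct sums and similarities. The subject goes back to J. L. Taylor \cite{taylor}, and the matricial theory is developed in the monograph \cite{book}. Such maps are very rigid. Helton, Klep, and McCullough \cite{HKM} showed that proper ones are injective. Pascoe \cite{pascoe} showed that a map from $d$-tuples of matrices to $d$-tuples of matrices has a noncommutative inverse exactly when its derivative is everywhere injective. Implicit function theorems were proved by Agler and McCarthy \cite{amif} and, over operator spaces and assuming that the derivative has a completely bounded inverse, by Abduvalieva and Kaliuzhnyi-Verbovetskyi \cite{akv}.

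We are concerned with noncommutative (NC) functions on domains in $B(\ch)^d$, where $\ch$ is infinite dimensional, as studied by Agler and McCarthy \cite{amop} and Mancuso \cite{man}. Here there are two obstacles to Pascoe's theorem: an injective linear map need not be bounded below, and one that is bounded below need not be onto. Mancuso's inverse function theorem \cite[Theorem 2.2]{man} has a hypothesis for each. On a connected domain, it assumes that the derivative has the \emph{NC bounded below property}, meaning that it is bounded below at a countable direct sum whenever it is bounded below at each summand, and that the derivative is invertible at one point. Mancuso also showed that injectivity can replace the first hypothesis when the domain has a suitable exhaustion by strongly closed sets on which the function is strongly continuous. Later work addressed polynomial approximation without strong continuity. Augat and McCarthy \cite{augat} treated domains containing a scalar point, and Mancuso \cite{man2} proved that on any polynomial polyhedron $f(x)$ lies in the weakly closed algebra generated by $x$.

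We show that the first obstacle never arises, on any NC domain (Theorem \ref{injective}). The second does not arise on a connected domain which contains a scalar point, a direct sum of matrix points, or more generally a tuple whose $C^*$-algebra has a faithful trace. Nor does it arise in one variable. On these domains Pascoe's theorem therefore holds for operators as it stands (Theorem \ref{inverse}). On general domains it is false for every $d\geq2$, and it can fail on a connected polynomial polyhedron (Theorem \ref{sharp}). What survives on every polynomial polyhedron is that an injective NC function has NC left inverses (Theorem \ref{left}). We also prove that invertibility of the derivative at a single point gives an NC inverse on a smaller NC domain, and we prove an implicit function theorem whose hypotheses need only be checked on the zero set.

The method is to realize $Df(a)$ as a matrix over the Haagerup tensor product $C^*(a)\otimes_h C^*(a)$ and to invert it in that Banach algebra. For a polynomial map, this is the familiar matrix of free difference quotients. The first step is that NC functions commute with $*$-representations. We deduce this from Voiculescu's theorem, following the idea behind Hadwin's theory of continuous functions of operators \cite{hadwin}. Voiculescu's theorem has also long been applied to elementary operators \cite{af}, and on the Calkin algebra injective elementary operators are known to be bounded below; see the survey \cite{mathieu}. The passage from left inverses to inverses rests on the classical finiteness of the algebra of operators affiliated with a finite von Neumann algebra.

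\section{PRELIMINARIES}\label{sec:prelim}

Throughout, $\ch$ is a separable infinite dimensional complex Hilbert space. A tuple $x=(x^1,\ldots,x^d)$ has norm $\max_j\|x^j\|$. Products with single operators and direct sums are taken coordinatewise, and $x^{(\infty)}$ is the direct sum of countably many copies of $x$. We write $C^*(x)$ for the unital $C^*$-algebra generated by $x$. A \emph{representation} $\pi$ is always a unital $*$-representation on a separable Hilbert space $\ch_\pi$. By the Jordan decomposition and the GNS construction, every bounded functional on a separable unital $C^*$-algebra has the form $\langle\pi(\cdot)\xi,\eta\rangle$.

\begin{definition}[\cite{man}]
An \emph{NC domain} is a set $\om\subset B(\ch)^d$ which is the union of a sequence of bounded, unitarily invariant sets $\om_k$ such that $\om_k\subset\inn\om_{k+1}$, and such that every finite or countable direct sum of points of $\om_k$ is unitarily equivalent to a point of $\om_k$. A function $f:\om\to B(\ch)^r$ is an \emph{NC function} if it preserves intertwinings: $xT=Ty$ implies $f(x)T=Tf(y)$ for $x,y\in\om$ and $T\in B(\ch)$.
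\end{definition}

The definition in \cite{man} asks instead that $f(s^{-1}(x\oplus y)s)=s^{-1}(f(x)\oplus f(y))s$ whenever $s:\ch\to\ch\oplus\ch$ is invertible and all three points lie in $\om$. This implies ours by \cite[Lemma 3.1]{man}. The converse follows by using the two components of $s$ as intertwiners.

The notation $\om_k$ always refers to an arbitrary fixed exhaustion as above. A tuple on another Hilbert space is regarded as a point of $\om$ if it is unitarily equivalent to one, and $f$ is unambiguously defined there. We will use the following results of \cite[Sections 1 and 3]{man}.

\begin{proposition}[Mancuso]\label{known}
Let $f:\om\to B(\ch)^r$ be an NC function.
\begin{enumerate}
\item On each $\om_k$, the function $f$ is bounded and preserves countable direct sums.
\item $f$ is continuously complex Fr\'echet differentiable, and $(x,h)\mapsto Df(x)[h]$ is an NC function on the NC domain $\om\times B(\ch)^d$.
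\item For $x\in\om$ and all sufficiently small $h$,
\begin{equation}\label{derform}
f\left(\begin{bmatrix}x&h\\0&x\end{bmatrix}\right)=\begin{bmatrix}f(x)&Df(x)[h]\\0&f(x)\end{bmatrix}.
\end{equation}
\item $f$ is injective if and only if $Df(x)$ is injective for every $x\in\om$.
\end{enumerate}
\end{proposition}

An NC domain need not contain the direct summands of its points. Let $\oms$ consist of the tuples $y$, on spaces of finite or infinite dimension, such that $y\oplus y'\in\om$ for some $y'$. It contains $\om$ and is closed under summands and finite direct sums. Since $f(y\oplus y')$ commutes with $1\oplus0$, it is block diagonal, and we define $f(y)$ to be its first block. Intertwiners of the form $T\oplus0$ show that this does not depend on $y'$ and that the extended function preserves intertwinings. Extending $(x,h)\mapsto Df(x)[h]$ in the same way defines a linear map $Df(y)$ for every $y\in\oms$.

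\begin{definition}
An NC domain $\om$ is \emph{hereditary} if, whenever $y\in\oms$ and $M$ is a closed invariant subspace for $y$, the compressions of $y$ to $M$ and to $M^\perp$ lie in $\oms$. A tuple $a$ is \emph{tracial} if $C^*(a)$ has a faithful tracial state.
\end{definition}

Let $\delta$ be a matrix of free polynomials, and let $B_\delta=\{x\in B(\ch)^d:\|\delta(x)\|<1\}$ be the associated \emph{polynomial polyhedron}. Then $B_\delta^\sharp$ consists of all tuples on separable spaces with $\|\delta(y)\|<1$. The two compressions above commute with the evaluation of polynomials, so $B_\delta$ is hereditary. Scalar tuples, countable direct sums of matrix tuples, and tuples in a $\mathrm{II}_1$ factor are all tracial. A polyhedron $B_\delta$ contains a tracial point as soon as $C^*(x)$ has some tracial state $\tau$ for some $x\in B_\delta$, namely $\pi_\tau(x)^{(\infty)}$, where $\pi_\tau$ is the GNS representation.

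We next recall the facts we need about operator algebras. Let $\cc\subset B(\ch)$ be a separable unital $C^*$-algebra with identity representation $\id$. We write $\rho\approx\id$ if there are unitaries $u_n:\ch_\rho\to\ch$ such that $\|u_n^*cu_n-\rho(c)\|\to0$ for all $c\in\cc$.

\begin{theorem}[Voiculescu \cite{voiculescu}]\label{voic}
If a representation $\pi$ of $\cc$ annihilates the compact operators in $\cc$, then $\id\oplus\pi\approx\id$.
\end{theorem}

Let $E(\cc)=\cc\otimes_h\cc$ be the completion of the algebraic tensor product in the Haagerup norm
\[
\|\theta\|=\inf\Big\{\Big\|\sum b_ib_i^*\Big\|^{1/2}\Big\|\sum c_i^*c_i\Big\|^{1/2}:\theta=\sum b_i\otimes c_i\Big\}.
\]
It is a unital Banach algebra under $(b\otimes c)(b'\otimes c')=bb'\otimes c'c$. For a closed subspace $\ca\subset\cc$, let $E(\ca)$ be the closure of the algebraic tensor product $\ca\otimes\ca$ in $E(\cc)$. Two representations $\pi,\rho$ give a contractive homomorphism $\theta\mapsto\theta_{\pi,\rho}$ from $E(\cc)$ to the bounded maps on $B(\ch_\rho,\ch_\pi)$, determined by
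\[
(b\otimes c)_{\pi,\rho}(T)=\pi(b)T\rho(c).
\]
We put $\theta_\pi=\theta_{\pi,\pi}$. An $r\times m$ matrix $\Phi$ over $E(\cc)$ likewise gives maps $\Phi_{\pi,\rho}$ from $m$-tuples to $r$-tuples. The two parts of the next theorem are due to Haagerup and Smith, respectively; both are proved in \cite[Section 4]{smith}.

\begin{theorem}\label{haag}
Let $\theta\in E(\cc)$.
\begin{enumerate}
\item $\|\theta\|$ is the completely bounded norm of $\theta_{\id}$. Consequently $\|\theta\|=\sup_\pi\|\theta_\pi\|$.
\item If $\cb\subset\cc$ is a closed subspace, and the slices $(\id\otimes\omega)(\theta)$ and $(\omega\otimes\id)(\theta)$ lie in $\cb$ for all bounded functionals $\omega$ on $\cc$, then $\theta\in E(\cb)$.
\end{enumerate}
\end{theorem}

Finally, a unital algebra is \emph{stably finite} if every left invertible square matrix over it is invertible.

\section{MAIN RESULTS}\label{sec:main}

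The theorems stated here are proved in Section \ref{sec:proofs}. Topological terms refer to the norm topology unless we say otherwise. The first theorem places no restriction on the domain.

\begin{theorem}\label{injective}
For an NC function $f:\om\subset B(\ch)^d\to B(\ch)^r$, the following are equivalent.
\begin{enumerate}
\item $f$ is injective.
\item $Df(x)$ is injective for every $x\in\om$.
\item $Df(x)$ has a bounded left inverse for every $x\in\om$.
\item For each $k$ there is $c_k>0$ such that
\[
\|f(x)T-Tf(y)\|\geq c_k\|xT-Ty\|\qquad(x,y\in\om_k,\ T\in B(\ch)).
\]
\end{enumerate}
If these hold and $\om$ contains a tracial point, then $r\geq d$.
\end{theorem}

The equivalence of (i) and (ii) is Mancuso's. The implication from (ii) to (iii) strengthens \cite[Theorem 2.4]{man}, which gives boundedness below for strongly continuous functions on domains with a strongly closed exhaustion. It shows that an everywhere injective derivative always has the NC bounded below property.

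\begin{theorem}[Inverse Function Theorem]\label{inverse}
Let $\om\subset B(\ch)^d$ be a connected NC domain, and let $f:\om\to B(\ch)^d$ be an NC function such that $Df(x)$ is injective for every $x\in\om$. Assume any one of the following:
\begin{enumerate}
\item $\om$ contains a tracial point;
\item $d=1$;
\item $Df(a)$ is surjective for some $a\in\om$;
\item $f(\om)$ is not meager in $B(\ch)^d$.
\end{enumerate}
Then every $Df(x)$ is invertible, $f(\om)$ is an NC domain, and $f$ has an NC inverse $f(\om)\to\om$.
\end{theorem}

Conditions (i) and (ii) do not involve $f$. For instance, on the NC polydisk, the row ball, or the group of invertible operators, injectivity is the only hypothesis. Case (iii) covers every function to which \cite[Theorem 2.2]{man} applies, and it removes both strong topology assumptions from \cite[Corollary 2.5]{man}.

On hereditary domains there is an inverse function theorem that needs no connectedness, no base point, and no relation between $d$ and $r$.

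\begin{theorem}[Left Inverse Theorem]\label{left}
Let $\om\subset B(\ch)^d$ be a hereditary NC domain, such as a polynomial polyhedron, and let $f:\om\to B(\ch)^r$ be NC. Then $Df(x)$ is injective for every $x\in\om$ if and only if, for each $k$, there are an NC domain $V\supset f(\om_k)$ and an NC function $g:V\to\om$ with $g(f(x))=x$ for all $x\in\om_k$.
\end{theorem}

An NC domain containing $a$ must contain $a^{(\infty)}$, so it is not a small neighborhood of $a$ in the usual sense. Nevertheless, the classical hypothesis at $a$ suffices for NC inversion. No counterpart of the complete boundedness assumption in \cite{akv} is needed.

\begin{theorem}[Local Inverse Function Theorem]\label{local}
Let $f:\om\subset B(\ch)^d\to B(\ch)^r$ be NC, and suppose that $Df(a)$ is invertible. Then there is an NC domain $U$ with $a\in U\subset\om$ such that $f(U)$ is an NC domain and $f|_U$ has an NC inverse.
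\end{theorem}

In the next theorem, $Z_f$ is the zero set of $f$ and $\partial f(x)$ is the derivative of $f$ in its last $r$ variables.

\begin{theorem}[Implicit Function Theorem]\label{implicit}
Let $f:\om\subset B(\ch)^d\to B(\ch)^r$ be NC, with $1\leq r<d$, and let $W$ be either $Z_f$ or $\om$. Suppose that $\partial f(x)$ is injective for every $x\in W$, and that each connected component of $W$ contains a tracial point or a point where $\partial f$ is surjective. Then there are an NC domain $V\subset B(\ch)^{d-r}$ and an NC function $\phi:V\to B(\ch)^r$ such that
\[
Z_f=\{(y,\phi(y)):y\in V\}.
\]
\end{theorem}

With $W=\om$, this replaces the NC bounded below property in \cite[Theorem 2.3]{man} by injectivity, which is the hypothesis of the matricial theorem \cite[Theorem 6.1]{amif}.

The restrictions that remain in Theorems \ref{inverse} and \ref{left} cannot be deleted, even for polynomial maps.

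\begin{theorem}\label{sharp}
There are free polynomial maps $f$ with each of the following properties.
\begin{enumerate}
\item For any given $d\geq2$, $f$ maps a connected NC domain $\om\subset B(\ch)^d$ injectively into $B(\ch)^d$, the set $f(\om)$ has empty interior, and for some $k$ there is no NC left inverse as in Theorem \ref{left}.
\item $f$ maps a disconnected NC domain in $B(\ch)^2$ containing a scalar point injectively onto a subset of $B(\ch)^2$ which is not open.
\item $f$ maps a connected polynomial polyhedron in $B(\ch)^5$ injectively onto a nonempty subset of $B(\ch)^5$ with empty interior.
\item $f$ maps the open unit ball of $B(\ch)$ injectively into $B(\ch)^2$, but its inverse is not continuous. Thus $g$ must depend on $k$ in Theorem \ref{left}.
\item $f$ maps a convex polynomial polyhedron $\om\subset B(\ch)^5$ containing $0$ into $B(\ch)^5$, and is injective on the matrix tuples in $\oms$ but not on $\om$.
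\end{enumerate}
\end{theorem}

At a self-adjoint tuple, we can say exactly when injectivity forces invertibility.

\begin{theorem}\label{exact}
Let $a$ be a $d$-tuple of self-adjoint operators. The following are equivalent.
\begin{enumerate}
\item $E(C^*(a))$ is stably finite.
\item For every $m\geq0$ and every NC domain $\om\subset B(\ch)^{d+m}$ containing $(a,0)$, every injective NC function $\om\to B(\ch)^{d+m}$ has invertible derivative at $(a,0)$.
\end{enumerate}
If $C^*(a)$ is simple and exact, these hold if and only if $a$ is tracial.
\end{theorem}

Condition (i) implies that $C^*(a)$ is stably finite. We do not know whether the converse holds. For comparison, stable finiteness is not preserved by minimal tensor products \cite{ozawa}.

Our last theorem is a by-product of the method.

\begin{theorem}\label{oka}
Let $f:\om\to B(\ch)^r$ be NC. Then $f|_{\om_k}$ is continuous in the strong operator topology for every $k$. If $\om$ is hereditary, then on each $\om_k$ the function $f$ is a uniform limit of free polynomial maps.
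\end{theorem}

The second statement needs no scalar point, in contrast with \cite{amop,augat}, and it improves the pointwise weak approximation of \cite{man2} to uniform norm approximation. The first statement alone would not reduce Theorem \ref{injective} to \cite[Theorem 2.4]{man}, since a domain need not have a strongly closed exhaustion. The invertible group has none, because the unilateral shift is a strong limit of unitary conjugates of the bilateral shift.

\section{FOUNDATIONAL PROPERTIES}\label{sec:found}

In this section $f:\om\subset B(\ch)^d\to B(\ch)^r$ is an arbitrary NC function. We start with the difference operator, whose matricial version is basic in \cite{book}. For $x,y\in\oms$ and a $d$-tuple $h$ of operators from the space of $y$ to the space of $x$, let $\Delta f(x,y)[h]$ be the upper right block of
\[
Df(x\oplus y)\begin{bmatrix}0&h\\0&0\end{bmatrix}.
\]

\begin{lemma}\label{diff}
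The following hold for points of $\oms$.
\begin{enumerate}
\item If $Sx=x'S$ and $yR=Ry'$, then $S\,\Delta f(x,y)[h]\,R=\Delta f(x',y')[ShR]$.
\item $\Delta f(x,x)=Df(x)$, and $Df(x_1\oplus x_2)$ acts blockwise, as $\Delta f(x_i,x_j)$ on the $(i,j)$ block. Each $\Delta f(x,y)$ is the restriction to one block of $Df(z)$ for some $z\in\om$.
\item $f(x)T-Tf(y)=\Delta f(x,y)[xT-Ty]$ for every operator $T$ from the space of $y$ to that of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in\om$, and let $S$ and $R$ commute with $z$. Then
\[
(S\oplus1)\begin{bmatrix}z&h\\0&z\end{bmatrix}=\begin{bmatrix}z&Sh\\0&z\end{bmatrix}(S\oplus1),\qquad
\begin{bmatrix}z&h\\0&z\end{bmatrix}(1\oplus R)=(1\oplus R)\begin{bmatrix}z&hR\\0&z\end{bmatrix}.
\]
By (\ref{derform}) we obtain, first for small $h$ and then by linearity for all $h$,
\begin{equation}\label{module}
S\,Df(z)[h]\,R=Df(z)[ShR].
\end{equation}
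Differentiating $f(e^{-tT}ze^{tT})=e^{-tT}f(z)e^{tT}$ at $t=0$ gives
\begin{equation}\label{commutator}
Df(z)[zT-Tz]=f(z)T-Tf(z).
\end{equation}

Any finite list of points of $\oms$, with repetitions allowed, can be realized as mutually orthogonal summands of one $z\in\om$. Taking $S$ and $R$ in (\ref{module}) to be projections onto summands shows that $Df(z)$ maps each block into itself. By the definition of the extension to $\oms$, it acts as $Df(x)$ on the diagonal block of a summand $x$, and as $\Delta f(x,y)$ on the block belonging to two different summands $x$ and $y$.

An intertwiner between two summands, extended by zero, commutes with $z$. Thus (\ref{module}) gives (i). Applied to the identity operator between two copies of $x$, it gives $\Delta f(x,x)=Df(x)$. The description of $Df(x_1\oplus x_2)$ is then (i) for the coordinate projections and inclusions. Finally, (iii) is one block of (\ref{commutator}).
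\end{proof}

Note that $\om$ contains the norm closure of the unitary orbit of each of its points. Indeed, if $x\in\om$ and $u_n^*xu_n\to z$, then $u_nzu_n^*\to x$. Since $\om$ is open and unitarily invariant, $z\in\om$.

\begin{lemma}\label{rep}
Let $y\in\oms$. Then $f(y)\in C^*(y)^r$. For every representation $\pi$ of $C^*(y)$, we have $\pi(y)\in\oms$ and $f(\pi(y))=\pi(f(y))$.
\end{lemma}

\begin{proof}
First let $y\in\om$, and let $\pi$ be a representation of $\cd=C^*(y,f(y))$. The infinite ampliation of $\cd$ contains no nonzero compact operator. By Theorem \ref{voic}, there are unitaries $u_n$ with $u_n^*c^{(\infty)}u_n\to c^{(\infty)}\oplus\pi(c)$ for all $c\in\cd$. Hence $y^{(\infty)}\oplus\pi(y)\in\om$, and by continuity
\[
f\big(y^{(\infty)}\oplus\pi(y)\big)=\lim_n u_n^*f(y)^{(\infty)}u_n=f(y)^{(\infty)}\oplus\pi(f(y)).
\]
So $\pi(y)\in\oms$ and $f(\pi(y))=\pi(f(y))$. Because $f$ preserves intertwinings, the coordinates of $\pi(f(y))$ therefore lie in the double commutant of $\pi(C^*(y))$, which is its weak closure. Thus any functional $\langle\pi(\cdot)\xi,\eta\rangle$ on $\cd$ which vanishes on $C^*(y)$ vanishes on the coordinates of $f(y)$. By the Hahn--Banach theorem, $\cd=C^*(y)$. This proves the lemma for $y\in\om$.

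A general $y\in\oms$ equals $\rho(z)$, where $z\in\om$ and $\rho$ is restriction to a reducing subspace. Apply the first case to the representations $\rho$ and $\pi\circ\rho$ of $C^*(z)$.
\end{proof}

\begin{lemma}\label{universal}
Each nonempty $\om_k$ contains a \emph{universal point}: a point $a$ such that every $x\in\om_k$ equals $\pi(a)$ for some representation $\pi$ of $C^*(a)$.
\end{lemma}

\begin{proof}
For each of the countably many $*$-polynomials $p$ with coefficients in $\mathbb{Q}+i\mathbb{Q}$, choose a sequence in $\om_k$ along which $\|p(x)\|$ tends to its supremum over $\om_k$. Let $a\in\om_k$ be the direct sum of all the chosen points. For $x\in\om_k$ we have $\|p(x)\|\leq\|p(a)\|$ for these $p$, and hence for all $*$-polynomials. So $p(a)\mapsto p(x)$ extends to a representation.
\end{proof}

To construct the Jacobian matrix we need a concrete model of $E(\cc)$.

\begin{lemma}\label{model}
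Let $\cc$ be a separable unital $C^*$-algebra. There are a representation $\Pi$ of $\cc$ and a contraction $t\in B(\ch_\Pi)$ such that, with $\cd=C^*(\Pi(\cc),t)$, the following hold.
\begin{enumerate}
\item For each representation $\pi$ of $\cc$ and each contraction $T\in B(\ch_\pi)$, some representation $\sigma$ of $\cd$ satisfies $\sigma\circ\Pi=\pi$ and $\sigma(t)=T$.
\item The map $\theta\mapsto\theta_\Pi(t)$ is a linear isometry of $E(\cc)$ into $\cd$.
\item Every bounded functional on $E(\cc)$ has the form $\theta\mapsto\langle\theta_\pi(T)\xi,\eta\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cd$ be the universal unital $C^*$-algebra generated by a unital copy of $\cc$ and a contraction $t$. It is separable, and we represent it faithfully on a separable space. Then (i) is the universal property. It gives $\|\theta_\Pi(t)\|=\sup_\pi\|\theta_\pi\|$, so (ii) follows from Theorem \ref{haag}(i). For (iii), use (ii) to extend the functional to $\cd$, and write the extension as $\langle\sigma(\cdot)\xi,\eta\rangle$.
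\end{proof}

We will twice use the following observation. Let $\ca\subset\cc$ be a closed unital subalgebra, let $\pi$ be a representation of $\cc$, and let $\xi,\eta\in\ch_\pi$. Put
\begin{equation}\label{MN}
M=\overline{\pi(\ca)\xi},\qquad N=\overline{\pi(\ca)^*\eta},
\end{equation}
and let $P_N$ be the projection onto $N$. Both $M$ and $N^\perp$ are invariant for $\pi(\ca)$. Testing on elementary tensors shows that, for $T\in B(\ch_\pi)$,
\begin{equation}\label{vanish}
\langle\theta_\pi(T)\xi,\eta\rangle=0\ \text{ for all }\theta\in E(\ca)\quad\Longleftrightarrow\quad P_NT|_M=0.
\end{equation}

\begin{theorem}\label{jacobian}
For each $a\in\om$ there is an $r\times d$ matrix $Jf(a)$ over $E(C^*(a))$ such that
\begin{equation}\label{jac}
\Delta f(\pi(a),\rho(a))=Jf(a)_{\pi,\rho}
\end{equation}
for all representations $\pi,\rho$ of $C^*(a)$. If $\om$ is hereditary, the entries may be taken in $E(\ca)$, where $\ca$ is the norm closed unital algebra generated by $a$.
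\end{theorem}

\begin{proof}
Put $\cc=C^*(a)$. Let $\ca$ be as stated if $\om$ is hereditary, and let $\ca=\cc$ otherwise. Fix $i$ and $j$, and consider the NC function
\[
F(x,h)=Df^i(x)[0,\ldots,0,h,0,\ldots,0]
\]
on $\om\times B(\ch)$, with $h$ in the $j$th place. Take $\Pi$, $t$, and $\cd$ from Lemma \ref{model}. By Lemma \ref{rep} we have $\Pi(a)\in\oms$, so $F(\Pi(a),t)$ is defined. The same lemma, applied to $F$, shows that this operator lies in $\cd$ and that
\begin{equation}\label{sigmaF}
\sigma\big(F(\Pi(a),t)\big)=F\big(\sigma(\Pi(a)),\sigma(t)\big)
\end{equation}
for every representation $\sigma$ of $\cd$.

We claim that $F(\Pi(a),t)$ lies in the closed subspace $X=\{\theta_\Pi(t):\theta\in E(\ca)\}$ of $\cd$. Let $\omega=\langle\sigma(\cdot)\xi,\eta\rangle$ be a nonzero functional on $\cd$ which vanishes on $X$. Put $\pi=\sigma\circ\Pi$, $T=\sigma(t)$, and $y=\pi(a)$, and define $M$ and $N$ by (\ref{MN}). Then $P_NT|_M=0$ by (\ref{vanish}).

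The compressions $y_M$ and $y_N$ of $y$ to $M$ and $N$ lie in $\oms$. This holds by definition in the hereditary case, and because $M$ and $N$ are reducing when $\ca=\cc$. The inclusion of $M$ intertwines $y_M$ with $y$, and $P_Ny=y_NP_N$. So Lemma \ref{diff} gives
\begin{equation}\label{compress}
P_N\,Df(y)[h]\,|_M=\Delta f(y_N,y_M)\big[P_Nh|_M\big]
\end{equation}
for every $d$-tuple $h$. Hence $P_NF(y,T)|_M=0$. As $\xi\in M$ and $\eta\in N$, it follows from (\ref{sigmaF}) that $\omega$ vanishes at $F(\Pi(a),t)$. The Hahn--Banach theorem now proves the claim.

Let the $(i,j)$ entry of $Jf(a)$ be the element $\theta\in E(\ca)$ with $F(\Pi(a),t)=\theta_\Pi(t)$. By (\ref{sigmaF}) and Lemma \ref{model}(i), $F(\pi(a),T)=\theta_\pi(T)$ for all $\pi$ and all contractions $T$. By linearity, $Df(\pi(a))=Jf(a)_\pi$. Applying this to $\pi\oplus\rho$ and taking the upper right block gives (\ref{jac}).
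\end{proof}

\section{INVERTIBILITY IN THE HAAGERUP TENSOR PRODUCT}\label{sec:haag}

Let $\cc\subset B(\ch)$ be a separable unital $C^*$-algebra. We now compare the invertibility of a matrix $\Phi$ over $E(\cc)$ with that of the map $\Phi_{\id}$. We write $\omega_{\xi,\xi'}$ for the vector functional $c\mapsto\langle c\xi,\xi'\rangle$, and $\xi\eta^*$ for the rank one operator $\langle\cdot,\eta\rangle\xi$. Checking on elementary tensors gives
\begin{equation}\label{rankone}
\langle\theta_{\id}(\xi\eta^*)\zeta,\xi'\rangle=(\omega_{\xi,\xi'}\otimes\omega_{\zeta,\eta})(\theta).
\end{equation}

\begin{lemma}\label{slice}
Let $\theta\in E(\cc)$, and let $\mathcal S$ be a set of bounded functionals separating the points of $\cc$.
\begin{enumerate}
\item In Theorem \ref{haag}(ii) it suffices to consider $\omega\in\mathcal S$. In particular, $\theta=0$ if $(\omega\otimes\nu)(\theta)=0$ for all $\omega,\nu\in\mathcal S$.
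\item $|(\omega\otimes\nu)(\theta)|\leq\|\omega\|\|\nu\|\|\theta_{\id}\|$ for all bounded functionals $\omega,\nu$. In particular, $\theta\mapsto\theta_{\id}$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $(\id\otimes\omega)(\theta)\in\cb$ for all $\omega\in\mathcal S$, and let $\nu$ annihilate $\cb$. Then $(\nu\otimes\id)(\theta)$ is annihilated by $\mathcal S$, so it is zero. Hence $\nu$ annihilates $(\id\otimes\omega)(\theta)$ for every bounded $\omega$, and all these slices lie in $\cb$. The other slices are treated symmetrically. The last assertion is the case $\cb=\{0\}$.

(ii) By (\ref{rankone}), $\|(\id\otimes\omega_{\zeta,\eta})(\theta)\|\leq\|\theta_{\id}\|$ for unit vectors $\zeta,\eta$. Applying $\omega$ and taking the supremum over $\zeta,\eta$ gives $\|(\omega\otimes\id)(\theta)\|\leq\|\omega\|\|\theta_{\id}\|$.
\end{proof}

\begin{lemma}\label{separation}
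Let $\ca\subset\cc$ be a closed unital subalgebra, and let $\Phi$ be an $r\times m$ matrix over $E(\ca)$ with no left inverse over $E(\ca)$. Then there are a representation $\pi$ of $\cc$, subspaces $M,N$ as in (\ref{MN}), and $T\in B(\ch_\pi)^m$ such that
\[
P_NT|_M\neq0\qquad\text{and}\qquad P_N\Phi_\pi(T)|_M=0.
\]
\end{lemma}

\begin{proof}
Consider the subspace $\{\psi\Phi:\psi\in E(\ca)^r\}$ of the space of rows $E(\ca)^m$. If it were dense, approximating the standard basis rows would give a matrix $\Psi$ with $\Psi\Phi$ close enough to the identity to be invertible, and $\Phi$ would have a left inverse. So there are bounded functionals $\omega_1,\ldots,\omega_m$ on $E(\cc)$, not all zero on $E(\ca)$, such that
\[
\sum_j\omega_j(\theta\Phi_{ij})=0\qquad(\theta\in E(\ca),\ 1\leq i\leq r).
\]
Represent each $\omega_j$ as in Lemma \ref{model}(iii). Take the direct sums of the representations and of the vectors, and extend each of the operators by zero. This gives $\omega_j(\theta)=\langle\theta_\pi(T^j)\xi,\eta\rangle$ with $\pi,\xi,\eta$ independent of $j$. Put $T=(T^1,\ldots,T^m)$. The displayed identity says that $\langle\theta_\pi(S)\xi,\eta\rangle=0$ for every coordinate $S$ of $\Phi_\pi(T)$ and every $\theta\in E(\ca)$. Both conclusions now follow from (\ref{vanish}).
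\end{proof}

\begin{theorem}\label{permanence}
For an $r\times m$ matrix $\Phi$ over $E(\cc)$, the following are equivalent.
\begin{enumerate}
\item $\Phi_{\id}:B(\ch)^m\to B(\ch)^r$ is bounded below.
\item $\Phi_\rho$ is injective for every $\rho\approx\id$.
\item $\Phi_\pi$ is injective for every representation $\pi$.
\item $\Phi$ has a left inverse over $E(\cc)$.
\end{enumerate}
Moreover, $\Phi_{\id}$ is invertible if and only if $\Phi$ is invertible over $E(\cc)$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\rho$ be the pointwise norm limit of $\rho_n=u_n^*(\cdot)u_n$. Each $\Phi_{\rho_n}$ has the same lower bound as $\Phi_{\id}$. We have $\theta_{\rho_n}\to\theta_\rho$ in norm for elementary tensors $\theta$, and hence for all $\theta\in E(\cc)$. So $\Phi_\rho$ is bounded below.

(ii)$\Rightarrow$(iii). Let $\mathcal K$ be the ideal of compact operators in $\cc$. Write $\pi=\pi_1\oplus\pi_2$, where $\pi_1$ acts on the closed span of $\pi(\mathcal K)\ch_\pi$ and $\pi_2$ annihilates $\mathcal K$. Either summand may be absent. A nondegenerate representation of a $C^*$-algebra of compact operators is a direct sum of subrepresentations of the identity representation \cite[Theorem 1.4.4]{arveson}. So there is an isometry $v$ with $v\pi_1(k)=k^{(\infty)}v$ for $k\in\mathcal K$. For $c\in\cc$ and $k\in\mathcal K$,
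\[
v\pi_1(c)\pi_1(k)=(ck)^{(\infty)}v=c^{(\infty)}v\pi_1(k),
\]
so $\pi_1$ is equivalent to a subrepresentation of $\id^{(\infty)}$. Therefore $\pi$ is equivalent to a subrepresentation of $\rho^{(\infty)}$, where $\rho=\id\oplus\pi_2$. By Theorem \ref{voic}, $\rho\approx\id$.

Thus there are operators $v_n:\ch_\pi\to\ch_\rho$ intertwining $\pi$ with $\rho$ such that $\sum v_n^*v_n=1$ strongly. If $\Phi_\pi(T)=0$, then $\Phi_\rho(v_nTv_l^*)=v_n\Phi_\pi(T)v_l^*=0$ for all $n,l$. By (ii), every $v_nTv_l^*$ is zero, and so $T=0$.

(iii)$\Rightarrow$(iv). If (iv) fails, apply Lemma \ref{separation} with $\ca=\cc$. The subspaces $M$ and $N$ reduce $\pi$, so $P_NTP_M$ is a nonzero element of the kernel of $\Phi_\pi$.

(iv)$\Rightarrow$(i). If $\Psi\Phi=1$, then $\Psi_{\id}$ is a bounded left inverse of $\Phi_{\id}$.

Finally, let $\Phi_{\id}$ be invertible and choose $\Psi$ with $\Psi\Phi=1$. Then $\Psi_{\id}=\Phi_{\id}^{-1}$, so $(\Phi\Psi-1)_{\id}=0$. By Lemma \ref{slice}(ii), $\Phi\Psi=1$. The converse is clear.
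\end{proof}

We now give two situations in which left invertibility implies invertibility.

\begin{proposition}\label{finite}
If $\cc$ has a faithful tracial state $\tau$, then $E(\cc)$ is stably finite.
\end{proposition}

\begin{proof}
Let $\mathcal M\supset\cc$ be the von Neumann algebra generated in the GNS representation of $\tau$. Let $\mathcal N=\mathcal M\,\overline{\otimes}\,\mathcal M^{\mathrm{op}}$, with the product trace, and let $\mathcal U$ be the algebra of closed densely defined operators affiliated with $\mathcal N$. It is classical that $\mathcal U$ is stably finite (see \cite{berberian}): $M_n(\mathcal U)$ is the affiliated algebra of the finite von Neumann algebra $M_n(\mathcal N)$, and a left invertible element has an isometric, hence unitary, polar part. It therefore suffices to embed $E(\cc)$ unitally in $\mathcal U$.

The formula $\iota(b\otimes c)=b\otimes c^{\mathrm{op}}$ defines a unital homomorphism from the algebraic tensor product into $\mathcal N$, and
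\[
\Big\|\iota\Big(\sum b_i\otimes c_i\Big)\Big\|_2\leq\sum\|b_i\|_2\|c_i\|_2\leq\tau\Big(\sum b_ib_i^*\Big)^{1/2}\tau\Big(\sum c_i^*c_i\Big)^{1/2}.
\]
So $\iota$ extends to a contraction $E(\cc)\to L^2(\mathcal N)\subset L^1(\mathcal N)\subset\mathcal U$. The product of $\mathcal U$ is continuous from $L^2\times L^2$ to $L^1$, so the extension is multiplicative.

Suppose $\iota(\theta)=0$. Pairing with $b\otimes c^{\mathrm{op}}$ gives $\big(\tau(b\,\cdot)\otimes\tau(c\,\cdot)\big)(\theta)=0$ for all $b,c\in\cc$. The functionals $\tau(b\,\cdot)$ separate the points of $\cc$ because $\tau$ is faithful. By Lemma \ref{slice}(i), $\theta=0$.
\end{proof}

\begin{proposition}\label{onevar}
Let $f:\om\subset B(\ch)\to B(\ch)$ be an NC function of one variable. If $Df(x)$ is bounded below at a point $x$, then $Df(x)$ is invertible.
\end{proposition}

\begin{proof}
Choose $\eps>0$ so that $x+s\in\om$ for all scalars $|s|<\eps$. Put $\cc=C^*(x)$, and let $\cb$ consist of the elements of $\cc$ which commute with every operator commuting with $x$. This is a commutative unital Banach algebra. It contains $x$ and its resolvents, and by Lemma \ref{rep} it contains every $f(x+s)$. In particular, the values $\chi(x)$ of the characters of $\cb$ make up the spectrum $K$ of $x$.

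For $|s|,|t|<\eps$, apply Theorem \ref{jacobian} at $(x+s)\oplus(x+t)$ to the two coordinate representations, both of which take values in $\cc$. We obtain $\theta^{s,t}\in E(\cc)$ with $\theta^{s,t}_{\id}=\Delta f(x+s,x+t)$. By Lemma \ref{diff}(i), this map commutes with left and right multiplication by any operator commuting with $x$. By (\ref{rankone}), the slices of $\theta^{s,t}$ by vector functionals then lie in $\cb$, so $\theta^{s,t}\in E(\cb)$ by Lemma \ref{slice}(i). The Banach algebra $E(\cb)$ is commutative, and its characters are the products $\chi\otimes\chi'$ of characters of $\cb$. It suffices to show that none of them vanishes at $\theta^{0,0}$.

By Lemmas \ref{diff}(iii) and \ref{slice}(ii),
\begin{equation}\label{divided}
f(x+s)\otimes1-1\otimes f(x+t)=\theta^{s,t}\big((x+s)\otimes1-1\otimes(x+t)\big).
\end{equation}
Applying $\chi\otimes\chi'$ shows that the formula $g(\chi(x)+s)=\chi(f(x+s))$ unambiguously defines a function $g$ on the $\eps$-neighborhood of $K$. It is holomorphic because $f$ is. Let $G(z,w)=(g(z)-g(w))/(z-w)$, extended holomorphically across the diagonal. If $\chi(x)=\lambda$ and $\chi'(x)=\mu$, then (\ref{divided}) gives $(\chi\otimes\chi')(\theta^{s,0})=G(\lambda+s,\mu)$ for small $s\neq0$. Since $Df$ is continuous at $x\oplus x$, we have $\Delta f(x+s,x)\to Df(x)$ in norm as $s\to0$. Lemma \ref{slice}(ii) now yields
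\[
(\chi\otimes\chi')(\theta^{0,0})=G(\lambda,\mu).
\]
It remains to prove that $G$ has no zero in $K\times K$.

Let $K_l$ and $K_r$ be the left and right spectra of $x$, and let $\lambda\in K_l$ and $\mu\in K_r$. Choose unit vectors with $(x-\lambda)\xi_n\to0$ and $(x-\mu)^*\eta_n\to0$, and put $h_n=\xi_n\eta_n^*$. Applying $\id\otimes\chi$ to (\ref{divided}) with $t=s$ and $\chi(x)=\lambda$ shows that $f(x+s)-g(\lambda+s)\in\cb(x-\lambda)$. Likewise $f(x)-g(\mu)\in(x-\mu)\cb$. Hence, as $n\to\infty$,
\begin{align*}
f(x+s)h_n-h_nf(x)&=\big(g(\lambda+s)-g(\mu)\big)h_n+o(1),\\
(x+s)h_n-h_nx&=(\lambda+s-\mu)h_n+o(1).
\end{align*}
By Lemma \ref{diff}(iii), $\|\Delta f(x+s,x)[h_n]\|\to|G(\lambda+s,\mu)|$ for small $s\neq0$. If $c>0$ is a lower bound for $Df(x)$, it follows that
\[
|G(\lambda+s,\mu)|\geq c-\|\Delta f(x+s,x)-Df(x)\|.
\]
Letting $s\to0$ gives $G(\lambda,\mu)\neq0$.

Now $K=K_l\cup K_r$, the boundary of $K$ lies in $K_l\cap K_r$, and $G$ is symmetric. So $G$ does not vanish at any point of $K\times K$ having a coordinate on the boundary of $K$. The zero set of $G$ in the open set $\inn K\times\inn K$ is therefore compact. A compact analytic subset of an open set in $\C^2$ is finite, and a holomorphic function of two variables has no isolated zeros. Hence this zero set is empty.
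\end{proof}

\section{PROOFS OF MAIN RESULTS}\label{sec:proofs}

We begin with two lemmas that apply to both the full and the partial derivative. In them, $f:\om\subset B(\ch)^d\to B(\ch)^r$ is NC, $1\leq m\leq d$, and $\partial f$ is the derivative in the last $m$ variables. If $\Phi$ consists of the last $m$ columns of $Jf(a)$, then $\partial f(\pi(a))=\Phi_\pi$ for every representation $\pi$ of $C^*(a)$.

\begin{lemma}\label{global}
Let $W\subset\om$ be relatively closed and unitarily invariant, and suppose that $\partial f$ is injective at every point of $W$.
\begin{enumerate}
\item $\partial f(a)$ has a bounded left inverse for every $a\in W$.
\item The set of points of $W$ where $\partial f$ is invertible is open and closed in $W$.
\item If $a\in W$ is tracial, then $m\leq r$, and $\partial f(a)$ is invertible when $m=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in W$ and let $\Phi$ be as above. If $\rho\approx\id$, then $\rho(a)$ is in the closure of the unitary orbit of $a$. It therefore lies in $\om$, and hence in $W$. So $\Phi_\rho$ is injective, and $\Phi$ is left invertible by Theorem \ref{permanence}. This proves (i).

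The set in (ii) is open because $\partial f$ is continuous. Suppose $x_n\to a$ in $W$, with each $\partial f(x_n)$ invertible, and let $L$ be a bounded left inverse of $\partial f(a)$. Then $L\,\partial f(x_n)$ is invertible for large $n$. So $L$ is invertible, and hence so is $\partial f(a)$.

For (iii), the case $m=r$ follows from Proposition \ref{finite}. If $m>r$, adding zero rows to $\Phi$ would give a square matrix which is left invertible but not invertible, contrary to the same proposition.
\end{proof}

\begin{lemma}\label{neighborhood}
Suppose $\partial f(a)$ is bounded below (respectively, invertible). Then there is an NC domain $U\subset\om$ at every point of which $\partial f$ is bounded below (respectively, invertible), and which contains every point of $\om$ of the form $\pi(a)$ for a representation $\pi$ of $C^*(a)$.
\end{lemma}

\begin{proof}
Put $b=a^{(\infty)}\in\om$. By Theorem \ref{permanence}, $\Phi$ is left invertible (respectively, invertible), so $\partial f(b)$ has the property in question. Choose $\eps>0$ such that the open ball of radius $\eps$ about $b$ lies in $\om$ and $\partial f$ has that property throughout the ball. Define
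\[
\gamma(x)=\inf\{\|u^*(x\oplus b)u-b\|:u\text{ unitary}\}.
\]
This function is $1$-Lipschitz and unitarily invariant. Any finite or countable direct sum of copies of $b$ is unitarily equivalent to $b$, so $\gamma(\bigoplus x_n)\leq\sup_n\gamma(x_n)$. It follows that $U=\{x\in\om:\gamma(x)<\eps\}$ is an NC domain, with exhaustion
\[
U_k=\{x\in\om_k:\gamma(x)\leq\eps k/(k+1)\}.
\]
Since $C^*(b)$ contains no nonzero compact operator, Theorem \ref{voic} gives $\gamma(\pi(a))=0$. Finally, if $x\in U$, then $\partial f(x\oplus b)$ has the required property. By Lemma \ref{diff}(ii) it acts blockwise, so its block $\partial f(x)$ has the property too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{injective}]
Conditions (i) and (ii) are equivalent by Proposition \ref{known}. Lemma \ref{global}, with $W=\om$ and $m=d$, shows that (ii) implies both (iii) and the final assertion.

Assume (iii), and let $a$ be a universal point of $\om_k$. By Theorem \ref{permanence}, $Jf(a)$ has a left inverse $\Psi$. For $x=\pi(a)$ and $y=\rho(a)$ in $\om_k$, Lemma \ref{diff}(iii) and (\ref{jac}) give
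\[
xT-Ty=\Psi_{\pi,\rho}\big(f(x)T-Tf(y)\big).
\]
The norm of $\Psi_{\pi,\rho}$ is bounded independently of $\pi$ and $\rho$, which proves (iv). Taking $T=1$ in (iv) gives (i).
\end{proof}

The next lemma is essentially the last step in the proof of \cite[Theorem 2.2]{man}.

\begin{lemma}\label{last}
If $f:\om\to B(\ch)^r$ is NC and every $Df(x)$ is invertible, then $f(\om)$ is an NC domain and $f$ has an NC inverse.
\end{lemma}

\begin{proof}
The map $f$ is open by the Banach space inverse function theorem, so $f(\om_k)\subset\inn f(\om_{k+1})$. The sets $f(\om_k)$ are unitarily invariant. By Proposition \ref{known}(i), they are also bounded and closed under countable direct sums. Thus $f(\om)$ is an NC domain. By Theorem \ref{injective}(iv), $f^{-1}$ exists and preserves intertwinings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
By Lemma \ref{global}(ii), connectedness, and Lemma \ref{last}, it suffices to find one point where $Df$ is invertible. In case (i) this is Lemma \ref{global}(iii). In case (ii) it follows from Theorem \ref{injective} and Proposition \ref{onevar}. In case (iii) the point $a$ will do.

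In case (iv), the closure of some $f(\om_k)$ has nonempty interior, so it contains a ball centered at $f(a)$ for some $a\in\om_k$. Given $w\in B(\ch)^d$ and small $t>0$, choose $x_t\in\om_k$ with $\|f(x_t)-f(a)-tw\|\leq t^2$. Theorem \ref{injective}(iv) gives $\|x_t-a\|=O(t)$, and therefore $Df(a)[(x_t-a)/t]\to w$ as $t\to0$. So $Df(a)$ has dense range. Being bounded below, it is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Take $U$ from Lemma \ref{neighborhood} with $m=d$, and apply Lemma \ref{last} to $f|_U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{implicit}]
By Lemma \ref{global} with $m=r$, the map $\partial f$ is invertible throughout $W$, and in particular throughout $Z_f$. Let $x=(y,z)$ and $x'=(y',z')$ lie in $Z_f$, and suppose $yT=Ty'$. By Lemma \ref{diff}(iii),
\[
0=f(x)T-Tf(x')=\Delta f(x,x')[0,zT-Tz'].
\]
The right side is a block of $\partial f(x\oplus x')$ applied to $zT-Tz'$. Since $x\oplus x'\in Z_f$, we conclude that $zT=Tz'$. The case $T=1$ shows that $Z_f$ is the graph of a function $\phi$ on a set $V$. The general case shows that $\phi$ preserves intertwinings.

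The sets $V_k=\{y\in V:(y,\phi(y))\in\om_k\}$ are bounded, unitarily invariant, and closed under countable direct sums, and their union is $V$. If $y\in V_k$, then $(y,\phi(y))\in\inn\om_{k+1}$. The Banach space implicit function theorem at this point shows that $y\in\inn V_{k+1}$. So $V$ is an NC domain and $\phi$ is NC.
\end{proof}

\begin{proof}[Proof of Theorem \ref{left}]
If the left inverses exist, then $f$ is injective, and hence so is every $Df(x)$.

Conversely, suppose every $Df(x)$ is injective. We may assume that $\om_k$ is nonempty. Let $a$ be a universal point of $\om_k$, and let $\ca$ be the norm closed unital algebra it generates. By Theorem \ref{jacobian}, $Jf(a)$ is a matrix over $E(\ca)$. We claim that it has a left inverse over $E(\ca)$. If not, take $\pi,M,N,T$ from Lemma \ref{separation}, and put $y=\pi(a)$. Since $\om$ is hereditary, (\ref{compress}) applies, and it shows that $P_NT|_M$ is a nonzero element of the kernel of $\Delta f(y_N,y_M)$. But this map is injective by Lemma \ref{diff}(ii). The claim follows.

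Approximating the left inverse, we find a $d\times r$ matrix $\Psi$ such that $\Psi Jf(a)$ is invertible and each entry is a finite sum $\Psi_{ji}=\sum_lp_{jil}(a)\otimes q_{jil}(a)$, with $p_{jil}$ and $q_{jil}$ free polynomials. Define an NC function $F:B(\ch)^r\times\om\to B(\ch)^d$ by
\[
F^j(w,x)=\sum_{i,l}p_{jil}(x)\big(f^i(x)-w^i\big)q_{jil}(x).
\]
At $a'=(f(a),a)$, the derivative of $F$ in the variable $x$ is $(\Psi Jf(a))_{\id}$, which is invertible. Let $U$ be the NC domain given by Lemma \ref{neighborhood} for $F$ and $a'$. By Theorem \ref{implicit}, the zero set of $F|_U$ is the graph of an NC function $g:V\to\om$ on an NC domain $V\subset B(\ch)^r$.

If $x=\pi(a)\in\om_k$, then $(f(x),x)=\pi(a')$ by Lemma \ref{rep}, so this point lies in $U$. It is also a zero of $F$. Hence $f(x)\in V$ and $g(f(x))=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Let $\mathcal L$ be the set of operators which are bounded below, and let $\mathcal L_\infty\subset\mathcal L$ consist of those whose range has infinite codimension. The codimension is locally constant on $\mathcal L$. Both sets are therefore NC domains, exhausted by their elements satisfying $k^{-2}\leq x^*x\leq k^2$. The set $\mathcal L_\infty$ is connected. Indeed, the polar decomposition joins each of its points to an isometry, any two isometries in $\mathcal L_\infty$ differ by a unitary factor on the left, and the unitary group is connected.

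On $\om=\mathcal L_\infty\times B(\ch)^{d-1}$, put
\[
f(x)=(x^1,x^1x^2,x^3,\ldots,x^d).
\]
This map is injective. For $w\in f(\om)$, the range of $w^2$ lies in the range of $w^1$, which is a proper closed subspace. So $f(\om)$ has empty interior.

Let $v\in\mathcal L_\infty$ be an isometry, let $a=(v,0,\ldots,0)=f(a)$, and choose $k$ with $a\in\inn\om_k$. Suppose that $g$ is an NC left inverse on $\om_k$, and let $e=(0,1,0,\ldots,0)$. We have $Df(a)[e]=ve$, and $v$ commutes with $a$. The chain rule and (\ref{module}) give $e=Dg(a)[ve]=v\,Dg(a)[e]$. The second coordinate of this equation says that $v$ is right invertible, which is false.

(ii) Use the same map on $\mathcal L\times B(\ch)$. This domain contains $(1,0)$, and $(v,0)$ is not an interior point of the image.

(iii) Write points of $B(\ch)^5$ as $(X,Y,z)$, where $X=[x^1\ x^2]$ is a row and $Y$ is a column with entries $y^1,y^2$. Let
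\[
\om=\{(X,Y,z):\|XY-1\|<1,\ \|YX-1_2\|<1\}.
\]
The rows $X$ that occur are exactly the invertible operators $\ch\oplus\ch\to\ch$, and these form a path connected set. For each such $X$, the admissible pairs $(Y,z)$ form a convex set containing $(X^{-1},0)$. So $\om$ is connected. Invertibility of $X$ makes $x^1$ injective with proper closed range. As in (i), the map $f(X,Y,z)=(X,Y,x^1z)$ is injective and its image has empty interior.

(iv) Let $f(x)=(x^2-x,\,x^3-x^2)$, where now the superscripts are powers. If $L$ and $R$ denote left and right multiplication by $x$, then
\[
Df(x)=\big(L+R-1,\ (L+R)(L+R-1)-LR\big).
\]
If $Df(x)[h]=0$, then $Rh=(1-L)h$ and $(1-L)Lh=LRh=0$. Since $\|x\|<1$, this gives $Lh=0$, then $Rh=h$, and so $h=0$. Thus $f$ is injective on the unit ball. But $f(t1)\to f(0)$ as $t\uparrow1$.

(v) With coordinates as in (iii), let $\om$ be defined by $\|\sum_i(x^i)^*x^i\|<1$ and $\|\sum_iy^i(y^i)^*\|<1$, and put
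\[
f(X,Y,z)=(X,Y,\ z-x^1zy^1-x^2zy^2).
\]
For unit vectors $\xi,\eta$, the trace norm of $\sum_ix^i\xi\eta^*y^i$ is at most
\[
\sum_i\|x^i\xi\|\,\|(y^i)^*\eta\|\leq\Big\|\sum_i(x^i)^*x^i\Big\|^{1/2}\Big\|\sum_iy^i(y^i)^*\Big\|^{1/2}<1.
\]
So on matrices $z\mapsto\sum_ix^izy^i$ is a strict contraction in the trace norm, and $f$ is injective. On the other hand, let $s_1,s_2$ be isometries on $\ch$ with orthogonal ranges, and put $x^i=s_i^*/\sqrt2$ and $y^i=s_i/\sqrt2$. Then $(X,Y,0)$ and $(X,Y,1)$ lie in $\om$ and have the same image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Put $\cc=C^*(a)$. If $f$ is as in (ii), then $Jf(a,0)$ is a left invertible square matrix over $E(\cc)$ by Theorems \ref{injective} and \ref{permanence}. So (i) implies (ii).

Suppose (i) fails, and let $\Phi$ be an $m\times m$ matrix over $E(\cc)$ which is left invertible but not invertible. Such matrices form an open set, by the argument for Lemma \ref{global}(ii). Since $a$ is self-adjoint, the free polynomials in $a$ are dense in $\cc$. We may therefore assume that $\Phi_{\id}(z)=P(a,z)$, where $P$ is a free polynomial map that is linear in $z\in B(\ch)^m$. The map $f(x,z)=(x,P(x,z))$ has derivative $(h,h')\mapsto(h,\Phi_{\id}(h'))$ at $(a,0)$. By Theorem \ref{permanence}, this is bounded below but not invertible. By Lemma \ref{neighborhood} and Proposition \ref{known}(iv), $f$ is injective on an NC domain containing $(a,0)$. So (ii) fails.

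If $a$ is tracial, then (i) holds by Proposition \ref{finite}. Conversely, (i) implies that $\cc\cong\cc\otimes1$ is stably finite. A stably finite unital exact $C^*$-algebra has a tracial state \cite{haagerup}, and a tracial state on a simple $C^*$-algebra is faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oka}]
Let $a$ be a universal point of $\om_k$. Suppose $x_n=\pi_n(a)$ converges strongly to $x=\pi(a)$ in $\om_k$. By Lemma \ref{diff}(iii) and (\ref{jac}),
\[
f(x_n)-f(x)=Jf(a)_{\pi_n,\pi}(x_n-x).
\]
For $b,c\in C^*(a)$, we have $\pi_n(b)(x_n-x)\pi(c)\to0$ strongly. The entries of $Jf(a)$ are norm limits of sums of tensors $b\otimes c$, and the resulting approximation is uniform in $n$. So $f(x_n)\to f(x)$ strongly. Sequences suffice because the strong topology is metrizable on bounded sets.

Now let $\om$ be hereditary, and let $\ca$ be the norm closed unital algebra generated by $a$. We use an invariant subspace argument like that of \cite{man2}, with arbitrary representations in place of finite ampliations. Let $\omega=\langle\pi(\cdot)\xi,\eta\rangle$ be a functional on $C^*(a)$ which vanishes on $\ca$. Then $\eta$ is orthogonal to $M=\overline{\pi(\ca)\xi}$. The restriction of $\pi(a)$ to $M$ lies in $\oms$, and the inclusion of $M$ intertwines it with $\pi(a)$. So $M$ is invariant for $f(\pi(a))=\pi(f(a))$, and $\omega$ vanishes on the coordinates of $f(a)$. By the Hahn--Banach theorem, $f(a)\in\ca^r$. Finally, for any free polynomial map $p$, Lemmas \ref{rep} and \ref{universal} give
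\[
\sup_{x\in\om_k}\|f(x)-p(x)\|=\|f(a)-p(a)\|,
\]
and the right side can be made arbitrarily small.
\end{proof}

\end{document}
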